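\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\fil}{fill}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}

\title[The ML-degree of lattices and planar graphs]{The growth of the maximum likelihood degree of Gaussian graphical models of lattices and planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Gaussian graphical model of a lattice with $N$ sites, in any dimension at least two, has maximum likelihood degree $N^{\Theta(N)}$. For every planar graph of bounded degree, we show that the logarithm of the maximum likelihood degree equals the number of edges needed to make the graph chordal, up to a doubly logarithmic factor.
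\end{abstract}

\maketitle

\section{Introduction}

A Gaussian graphical model is fitted to data by solving a system of algebraic equations, the likelihood equations. The number of their complex solutions for generic data is the maximum likelihood degree (ML-degree), a notion due to Catanese, Ho\c sten, Khetan and Sturmfels \cite{CHKS}. It is the degree of the maximum likelihood estimate as an algebraic function of the data.

By a \emph{model} we mean a linear space $L$ of real symmetric matrices, or of quadratic forms, that contains a positive definite element. The \emph{Gaussian graphical model} of a simple graph $G$ on the vertex set $[n]$ is the space $L_G$ of symmetric matrices $K$ with $K_{ij}=0$ whenever $i\neq j$ and $ij\notin E(G)$.

\begin{Definition}
The ML-degree $\ML(L)$ is the number of critical points of
$$\ell_S(K)=\log\det K-\tr(SK)$$
on the invertible matrices of $L\otimes\CC$, for a generic symmetric matrix $S$. We put $\ML(G):=\ML(L_G)$.
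\end{Definition}

The basic problem is to read off $\ML(G)$ from the graph. We have $\ML(G)=1$ exactly when $G$ is chordal \cite{SU,ADMV}. The ML-degree is multiplicative under clique sums \cite{SU} and monotone under taking induced subgraphs \cite{ADMV}. Uhler \cite{Uhler} showed that $\ML(K_{2,m})=2m+1$. Dinu and Vodi\v cka \cite{DV} proved the formula
$$\ML(C_n)=(n-3)\cdot 2^{n-2}+1,$$
which had been conjectured by Drton, Sturmfels and Sullivant \cite[Section 7.4]{DSS}. Recently, Metya \cite{Metya} treated the graphs that become chordal after adding one edge, or several edges that do not interact. In all these families the ML-degree is at most exponential in the number of vertices.

The cycle is the periodic lattice of dimension one. Lattices of higher dimension are the standard models of spatial statistics \cite{Besag}. For a lattice with $N$ sites, induced squares give a lower bound exponential in $N$, and B\'ezout's theorem gives the upper bound $N^{O(N)}$. To our knowledge, the order of growth between these bounds was unknown. We determine it. Let $\Gamma_{a,b}$ denote the grid with $a\times b$ vertices.

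\begin{Theorem}\label{grid}
There are absolute constants $c,C>0$ such that, for all $2\le a\le b$,
$$a^{\,c\,ab}\le \ML(\Gamma_{a,b})\le a^{\,C\,ab}.$$
\end{Theorem}

The results for chordal graphs, cycles and grids are instances of one law. The \emph{minimum fill-in} $\fil(G)$ is the least number of edges whose addition makes $G$ chordal. It equals $n-3$ for $C_n$, and it has order $N\log N$ for the square grid with $N$ vertices. We write $\tw(G)$ for the treewidth. An \emph{apex graph} is a graph that can be made planar by deleting one vertex. The planar graphs, and more generally the graphs on a fixed surface, exclude some apex graph as a minor.

\begin{Theorem}\label{planar}
For every apex graph $X$ and every $\Delta$ there are $c,C>0$ with the following property. If $G$ has maximum degree at most $\Delta$ and no minor $X$, then
$$\frac{c\cdot\fil(G)}{\log\log(\tw(G)+3)}\le\log\ML(G)\le C\cdot\fil(G).$$
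\end{Theorem}

The bound on the degree is needed, since $\fil(K_{2,m})=1$ for $m\ge2$. We do not know whether the doubly logarithmic factor can be removed, and we make no attempt to optimize the constants. Our bounds also give the following consequences, the second of which has no restriction on degrees.

\begin{Corollary}\label{classes}
\begin{enumerate}
\item[(a)] Fix $d\ge2$. The $d$-dimensional cubic lattice with $N=k^d$ sites, with free or periodic boundary, has ML-degree $N^{\Theta(N)}$ as $k\to\infty$.
\item[(b)] In a proper minor-closed class of graphs, the largest ML-degree on $n$ vertices is $n^{\Theta(n)}$ if the class contains all planar graphs, and it is $2^{O(n)}$ otherwise.
\end{enumerate}
\end{Corollary}

The main difficulty is the lower bound for the square grid. As in \cite{ADMV,DV}, we count nondegenerate critical points for special data $S$. We choose $S$ so that the likelihood equations degenerate to a system of binomial equations. The number of solutions of that system is a minor of the incidence matrix of a family of digital lines, and we prove that such a minor can be superexponentially large.

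The article is organized in four further sections. In Section~\ref{sec:deg} we compare the ML-degrees of related models. In Section~\ref{sec:circuits} we find the critical equations of an arbitrary product of bidiagonal matrices inside the likelihood equations of a grid. Section~\ref{sec:minor} constructs the large minor and deduces the lower bound for square grids. Section~\ref{sec:fill} relates the ML-degree to the fill-in and ends with the proofs of the results above. The letters $c,C$ denote positive constants, which may change from line to line.

\section{Degenerations}\label{sec:deg}

\textbf{Setting:} Let $L$ be a model. The critical points of $\ell_S$ form a fiber of the gradient map of $\log\det$ on $L\otimes\CC$. The Hessian at $K$ is $Y\mapsto-\tr(K^{-1}YK^{-1}Y)$, which is definite for positive definite $K$. Thus the gradient map is dominant and generically finite. This gives two facts that we use throughout.
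\begin{itemize}
\item For generic $S$, all critical points are nondegenerate and avoid any prescribed proper subvariety.
\item For every complex $S$, there are at most $\ML(L)$ nondegenerate critical points, because such points persist when $S$ is perturbed.
\end{itemize}
Clearly, the ML-degree is multiplicative under disjoint unions of graphs.

An \emph{induced minor} of $G$ is obtained by deleting vertices and contracting edges. A \emph{hole} is an induced cycle of length at least four. We denote by $h(G)$ the number of vertices of $G$ that lie on a hole.

\begin{Proposition}\label{mono}
\begin{enumerate}
\item[(a)] If $H$ is an induced minor of $G$, then $\ML(G)\ge\ML(H)$.
\item[(b)] If $G$ has maximum degree at most $\Delta$, then $\ML(G)\ge 2^{h(G)/(2\Delta+2)}$.
\end{enumerate}
\end{Proposition}

Both parts come from the next lemma, whose proof extends the argument given for induced subgraphs in \cite{ADMV}.

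\begin{Lemma}\label{face}
Let $A\in L$ be positive semidefinite with kernel $U$. Let $L'$ consist of the restrictions to $U$ of the forms in $L$. Let $L''$ consist of the forms in $L$ whose kernel contains $U$, viewed on the quotient by $U$. Then $\ML(L)\ge\ML(L')\ML(L'')$.
\end{Lemma}

\begin{proof}
Both $L'$ and $L''$ are models; the zero-dimensional model has ML-degree one. Write matrices in blocks $K_0,K_1,K_2$, where $K_0$ is the restriction to $U$ and $K_1$ is the off-diagonal block. Put $L_1:=\{K_1:K\in L,\ K_0=0\}$. Choose a basis of $L$ adapted to the flag $L\supset\{K_0=0\}\supset\{K_0=K_1=0\}$. Apply the congruence $(K_0,K_1,K_2)\mapsto(K_0,tK_1,t^2K_2)$ and divide the three kinds of basis vectors by $1,t,t^2$. We obtain a basis which is polynomial in $t$. For $t\neq0$ it spans a model congruent to $L$, and for $t=0$ it spans $L'\oplus L_1\oplus L''$. Nondegenerate critical points at $t=0$ persist for small $t$, so it suffices to find enough of them there.

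Take a generic block diagonal $S$. There are $\ML(L')\ML(L'')$ nondegenerate critical points on $L'\oplus L''$. Since $\ell_S$ is even in $K_1$, they are also critical on $L'\oplus L_1\oplus L''$, and the Hessian gains only the direct summand
$$Y\longmapsto-2\tr(K_0^{-1}YK_2^{-1}Y^T),\qquad Y\in L_1.$$
This form is definite when $K_0$ and $K_2$ are positive definite. Hence it is nondegenerate outside a proper subvariety, which our critical points avoid.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mono}]
(a) Let $A$ be the sum of the forms $x_v^2$ over the deleted vertices and $(x_u-x_v)^2$ over the contracted edges. Then $L'=L_H$.

(b) Let $L_G^\circ$ be the span of the forms $(x_u-x_v)^2$, $uv\in E(G)$, on the quotient of $\RR^n$ by the vectors that are constant on each component. Lemma~\ref{face}, with $A$ the sum of these forms, gives $\ML(G)\ge\ML(L_G^\circ)$; compare \cite[Conjecture 4.12]{ACGR}. Let $B$ be a hole, and let $G/B$ be obtained by contracting it to one vertex. We apply the lemma to $L_G^\circ$, with $A$ the sum over the edges of $B$, and get
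$$\ML(L_G^\circ)\ge\ML(L_{G/B}^\circ)\ML(L_B^\circ).$$
Cox, Misra and Semnani \cite{CMS} proved that $\ML(L^\circ_{C_m})=2^{m-1}-m$, which is at least $2^{m/2}$ for $m\ge4$. We contract holes $B_1,B_2,\dots$ successively until none is left. This gives $\ML(G)\ge2^{\sum|B_i|/2}$.

Suppose that $u$ lies on a hole $Z$, and that neither $u$ nor any of its neighbors lies in $B$. We claim that $u$ lies on a hole of $G/B$. This is clear if $Z$ misses $B$. Otherwise, walk from $u$ along $Z$ in both directions up to the first vertices with a neighbor in $B$. These two vertices are distinct and nonadjacent, so the path between them forms a hole together with the new vertex.

Thus every vertex on a hole of $G$ occurs in some $B_i$, or has a neighbor in $G$ that does. Therefore $h(G)\le(\Delta+1)\sum|B_i|$.
\end{proof}

\section{Matrix products inside a grid}\label{sec:circuits}

\textbf{Setting:} Let $Y_m$ be the graph obtained from $\Gamma_{m,m}$ by subdividing each edge once. It is an induced subgraph of $\Gamma_{2m-1,2m-1}$ and of $Y_{m+1}$. A \emph{circuit} of width $w$ and depth $D$ is a sequence $A_1,\dots,A_D$ of $w\times w$ matrices, each of which is upper or lower bidiagonal. Their entries are complex constants or variables $x_e$, and every variable occurs exactly once.

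\begin{Theorem}\label{circuit}
For every circuit with $D\ge5$ and all $s_e\in\CC$, the function
\begin{equation}\label{trace}
\tr(A_D\cdots A_1)-\sum_e s_ex_e
\end{equation}
has at most $\ML(Y_{4w+2D})$ nondegenerate critical points.
\end{Theorem}

Writing such a product as a determinant is classical \cite{Valiant}. The additional difficulty is that all entries allowed in $L_G$ are free, so the constants have to be enforced through the data.

Consider the directed graph with nodes $[w]\times\ZZ/D$ and with an arc from $(i,j-1)$ to $(i',j)$ for each position $(i',i)$ on the two diagonals of $A_j$. An arc $e$ carries either a variable $x_e$ or a constant $c_e$, possibly zero. We define an undirected graph $H$ as follows. Each node $v$ gives two adjacent vertices $v^-$ and $v^+$. An arc $e$ from $u$ to $v$ gives an edge $u^+v^-$ if it is variable, and a path $u^+z_ev^-$ through a new vertex $z_e$ if it is constant.

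\begin{Lemma}\label{embed}
The graph $H$ is an induced minor of $Y_{4w+2D}$.
\end{Lemma}

\begin{proof}
Let $H_0$ be obtained from $H$ by replacing each path $u^+z_ev^-$ by an edge. We draw $H_0$ in the cylindrical grid $\{2,\dots,2w\}\times\ZZ/2D$. Place $(i,j)^-$ at $(2i,2j)$ and $(i,j)^+$ at $(2i,2j+1)$. Route the edge from $(i,j-1)^+$ to $(i\pm1,j)^-$ through $(2i\pm1,2j-1)$ and $(2i\pm1,2j)$. Only one sign occurs for each $j$, so the routes are disjoint.

This cylinder is a minor of $\Gamma_{m,m}$ for $m=4w+2D$: take the $2w-1$ outermost concentric squares and $2D$ segments that cross their top sides. Hence $H_0$ is a minor of $\Gamma_{m,m}$. Once every edge is subdivided, an edge can be removed by deleting a vertex. So the full subdivision of $H_0$ is an induced minor of $Y_m$, and it contracts to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circuit}]
By Lemma~\ref{embed} and Proposition~\ref{mono}, it is enough to bound the number of points by $\ML(H)$. Let $t\neq0$ be small and put $\eta:=t^{2D-4}$. We introduce coordinates on $L_H\otimes\CC$. For a constant arc $e$ from $u$ to $v$ we write
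$$K_{z_ez_e}=d_e\neq0,\qquad K_{z_eu^+}=tp_e,\qquad K_{z_ev^-}=tq_e.$$
We eliminate the vertices $z_e$ and list the vertices $v^-$ first. The Schur complement has the form
$$\begin{pmatrix}\eta\,\delta^-&B\\B^T&\eta\,\delta^+\end{pmatrix},\qquad B=b-t^2N,$$
where $b,\delta^-,\delta^+$ are diagonal matrices. Here $N_{vu}=x_e$ for a variable arc $e$ from $u$ to $v$, $N_{vu}=p_eq_e/d_e$ for a constant arc, and the other entries of $N$ vanish. Then $(b,d,p,q,x,\delta^\pm)$ are coordinates on the open set where all $d_e\ne0$. In particular,
$$K_{u^+u^+}=\eta\delta_u^++t^2\sum_{e\text{ leaving }u}\frac{p_e^2}{d_e},\qquad K_{v^-v^-}=\eta\delta_v^-+t^2\sum_{e\text{ entering }v}\frac{q_e^2}{d_e}.$$

We choose the data
\begin{align*}
&S_{v^+v^+}=S_{v^-v^-}=\eta,\quad S_{v^+v^-}=1&&\text{for every node,}\\
&S_{z_ez_e}=1,\quad S_{z_eu^+}=-\eta t,\quad S_{z_ev^-}=-\eta tc_e&&\text{for every constant arc,}\\
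&S_{u^+v^-}=t^{2D-2}s_e&&\text{for every variable arc.}
\end{align*}
Up to an additive constant,
$$\log\det K=\sum_e\log d_e+2\log\det B+\log\det\bigl(\Id-\eta^2B^{-T}\delta^+B^{-1}\delta^-\bigr).$$
The length of every closed directed walk is divisible by $D$. Therefore
$$\log\det B=\sum_v\log b_v-t^{2D}\Psi+O(t^{4D}),\qquad \Psi:=\tfrac1D\tr\bigl((b^{-1}N)^D\bigr).$$
Combining these expressions, we obtain, again up to a constant,
\begin{align*}
\ell_S={}&\sum_e(\log d_e-d_e)+2\sum_v(\log b_v-b_v)-t^{2D-2}\sum_e\Bigl(\frac{p_e^2+q_e^2}{d_e}-2p_e-2c_eq_e\Bigr)\\
&-2t^{2D}\Bigl(\Psi-\sum_es_ex_e\Bigr)-t^{4D-8}\sum_v\Bigl(\frac{\delta_v^+\delta_v^-}{b_v^2}+\delta_v^++\delta_v^-\Bigr)+t^{4D-7}R.
\end{align*}
The function $R$ is holomorphic in $t$ and in the coordinates, near any point where $t=0$ and all $b_v,d_e$ are nonzero.

Divide the critical equations for $(p,q)$, $x$ and $\delta^\pm$ by $t^{2D-2}$, $t^{2D}$ and $t^{4D-8}$, respectively. Since $0<2D-2<2D<4D-8$, the resulting system is holomorphic at $t=0$. There it is block triangular in the order $(b,d)$, $(p,q)$, $x$, $\delta^\pm$. The first, second and fourth blocks have the nondegenerate solutions
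$$b_v=d_e=1,\qquad p_e=1,\ q_e=c_e,\qquad\delta_v^\pm=-1.$$
For these values $\Psi=\tr(A_D\cdots A_1)$, so the third block consists of the critical equations of \eqref{trace}. By the implicit function theorem, for small $t\neq0$ the nondegenerate critical points of \eqref{trace} give distinct nondegenerate critical points of $\ell_S$.
\end{proof}

\section{A large minor}\label{sec:minor}

\textbf{Setting:} For a permutation $\sigma$ of $[k]$, put
$$r(h,j):=\#\{i\le j:\sigma(i)\le h\}\qquad(0\le h\le k,\ j\in[k]).$$
The points $(a+r(h,j),j)$, $j\in[k]$, form a digital line with intercept $a$ and total rise $h$. Let $V_\sigma$ be the incidence matrix of these lines. Its rows are indexed by $(a,h)\in[k]\times\{0,\dots,k\}$ and its columns by $(y,j)\in[2k]\times[k]$. The entry is $1$ if $y=a+r(h,j)$, and $0$ otherwise.

\begin{Theorem}\label{minor}
There are an integer $k_0$ and $c>0$ such that, for every sufficiently large $k$ of the form $2^lk_0$, some matrix $V_\sigma$ has a minor of absolute value at least $k^{ck^2}$.
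\end{Theorem}

Lines defined by an ordering in this way appear in \cite{CPS}. They were used as unique shortest paths in \cite{BH}, and incidence matrices of such paths were studied through their discrepancy in \cite{BDG}. We have to show that a \emph{positive proportion} of the singular values of $V_\sigma$ are at least a fixed power of $k$. For this we use a dyadic recursion, similar to the one in the fast Radon transform \cite{Brady}, together with an indefinite quadratic form that grows at each step. Such forms are a standard tool in hyperbolic dynamics \cite{Lewowicz}. Ours was suggested by Squier's invariant form for the Burau representation \cite{Squier}.

\subsection{The quadratic form}

Let $0<\theta\le1/10$ and $z=e^{-2i\theta}$. For finitely supported sequences $L,R\colon\ZZ\to\CC$, define
$$(L*R)(h):=L(\lceil h/2\rceil)+z^{\lceil h/2\rceil}R(\lfloor h/2\rfloor).$$
For $0<\varepsilon\le1$, consider the even, continuous, $2\pi$-periodic functions
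$$W(\nu):=\frac{|\cos\nu-\cos\theta|}{2\theta^2},\qquad
u(\nu):=\begin{cases}\varepsilon/(1+W(\nu)^{-1/2})&\text{if }|\nu|<\theta,\\-W(\nu)^{1/2}-30\,W(\nu)^{7/8}&\text{if }\theta\le|\nu|\le\pi.\end{cases}$$
We put
$$\widehat F(\nu):=\sum_hF(h)e^{ih(\nu+\theta)},\qquad Q_\theta(F):=\int_{-\pi}^\pi u(\nu)|\widehat F(\nu)|^2\,d\nu.$$
Since $u\le1$, we have $Q_\theta(F)\le2\pi\|F\|^2$.

\begin{Lemma}\label{expand}
There are $\varepsilon,\theta_1>0$ such that, for all $0<\theta\le\theta_1$ and all $L,R$,
$$Q_\theta(L*R)\ge\sqrt2\,\bigl(Q_\theta(L)+Q_\theta(R)\bigr).$$
\end{Lemma}

\begin{proof}
Put $F=L*R$, $\alpha=(\nu+\theta)/2$ and $\beta=(\nu-\theta)/2$. Summing separately over even and odd $h$ gives
$$\widehat F(\nu)=(1+e^{-2i\alpha})\widehat L(2\nu+\theta)+(1+e^{2i\beta})\widehat R(2\nu-\theta).$$
Let $\xi=e^{-i\alpha}\widehat L(2\nu+\theta)$ and $\zeta=e^{i\beta}\widehat R(2\nu-\theta)$. Then $\widehat F(\nu)=2y_0$ and $\widehat F(\nu+\pi)=2iy_1$, where
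$$y_0=\xi\cos\alpha+\zeta\cos\beta,\qquad y_1=\xi\sin\alpha-\zeta\sin\beta.$$
We use the subscripts $0,1,L,R$ for the values of $u$ and $W$ at $\nu$, $\nu+\pi$, $2\nu+\theta$, $2\nu-\theta$. With both integrals taken over $|\nu|\le\pi/2$, we have
$$Q_\theta(F)=4\int\bigl(u_0|y_0|^2+u_1|y_1|^2\bigr),\qquad Q_\theta(L)+Q_\theta(R)=2\int\bigl(u_L|\xi|^2+u_R|\zeta|^2\bigr).$$
So it suffices to prove, for almost every such $\nu$ and all $\xi,\zeta\in\CC$, that
\begin{equation}\label{pointwise}
u_0|y_0|^2+u_1|y_1|^2\ge2^{-1/2}\bigl(u_L|\xi|^2+u_R|\zeta|^2\bigr).
\end{equation}
Changing the sign of $\nu$ exchanges the roles of $\xi$ and $\zeta$, so we may assume $\nu>0$. Note that $\nu=\alpha+\beta$ and
\begin{equation}\label{weights}
\begin{aligned}
\theta^2W_0&=\sin\alpha\,|\sin\beta|,&\theta^2W_1&=\cos\alpha\cos\beta,\\
\theta^2W_L&=\sin\nu\sin2\alpha,&\theta^2W_R&=\sin\nu\,|\sin2\beta|.
\end{aligned}
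\end{equation}

\emph{Case 1: $\theta<\nu\le\pi/2$.} All four values of $u$ are given by the second formula. The Cauchy--Schwarz inequality and a direct expansion using \eqref{weights} give
$$|y_0|^2+|y_1|^2\le2\bigl(|\xi|^2+|\zeta|^2\bigr),\qquad W_0|y_0|^2+W_1|y_1|^2=\tfrac12\bigl(W_L|\xi|^2+W_R|\zeta|^2\bigr).$$
By the three lines theorem, $\|P_1^\gamma TP_2^{-\gamma}\|\le\|T\|^{1-\gamma}\|P_1TP_2^{-1}\|^\gamma$ for any matrix $T$, positive diagonal matrices $P_1,P_2$ and $0\le\gamma\le1$. With $\gamma=7/8$ we get
\begin{equation}\label{interp}
W_0^{7/8}|y_0|^2+W_1^{7/8}|y_1|^2\le2^{-3/4}\mathcal E,\qquad\mathcal E:=W_L^{7/8}|\xi|^2+W_R^{7/8}|\zeta|^2.
\end{equation}
Since $0<\beta<\alpha<\nu$, $\beta\le\pi/4$ and $\alpha\le\pi/3$, the formulas \eqref{weights} show that
$$W_1\ge1,\qquad W_L\ge\max(1,W_0),\qquad W_R\ge2W_0\cos^2\beta\ge W_0.$$
Hence $W_1^{1/2}|y_1|^2\le\mathcal E$ by \eqref{interp}, and
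\begin{align*}
W_0^{1/2}|y_0|^2&\le W_0^{1/2}\Bigl((1+W_0^{-3/8})|\xi|^2+(1+W_0^{3/8})|\zeta|^2\cos^2\beta\Bigr)\\
&\le2^{-1/2}W_R^{1/2}|\zeta|^2+2\mathcal E.
\end{align*}
Adding these estimates to $30$ times \eqref{interp}, we find
$$-u_0|y_0|^2-u_1|y_1|^2\le2^{-1/2}W_R^{1/2}|\zeta|^2+(3+30\cdot2^{-3/4})\mathcal E.$$
This proves \eqref{pointwise}, because $3+30\cdot2^{-3/4}<21<30\cdot2^{-1/2}$.

\emph{Case 2: $\nu=x\theta$ with $0<x<1$.} Now $u_0$ and $u_R$ are given by the first formula, and $u_1$ and $u_L$ by the second. In this case all constants are independent of $x,\theta,\varepsilon$. By \eqref{weights},
$$W_0\asymp1-x,\qquad W_L\asymp x,\qquad W_R\asymp x(1-x),\qquad W_1\le\theta^{-2}.$$
Since $\sin\nu=\sin\alpha\cos\beta-\cos\alpha|\sin\beta|\le\sin\alpha\cos^3\beta$, we also have $W_R\le2W_0\cos^4\beta$. Put
$$P:=1+W_0^{-1/2},\qquad P':=\sqrt2\cos^2\beta\,(1+W_R^{-1/2}).$$
The last inequality and $\sqrt2\cos^2\beta\ge7/5$ give $P'\ge P+2/5$. Moreover, $P'\ge cx^{-1/2}$, while $P$ is bounded for $x\le1/2$. Hence $P'-P-1/5\ge cx^{-1/2}$ for all $x$. By the Cauchy--Schwarz inequality,
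$$2^{-1/2}u_R|\zeta|^2=\frac{\varepsilon|y_0-\xi\cos\alpha|^2}{P'}\le\frac{\varepsilon|y_0|^2}{P+1/5}+C\varepsilon\sqrt x\,|\xi|^2.$$
Here $u_0=\varepsilon/P$, and $1/P-1/(P+1/5)\ge cP^{-2}\ge c(1-x)$. Next, we have $y_1\cos\beta=\xi\sin\nu-y_0\sin\beta$ and $|u_1|\le31\theta^{-7/4}$, so
$$|u_1||y_1|^2\le C\theta^{1/4}\bigl(x^2|\xi|^2+(1-x)^2|y_0|^2\bigr).$$
Finally, $-u_L\ge c\sqrt x$. Altogether, the left side of \eqref{pointwise} exceeds the right side by at least
$$(c\varepsilon-C\theta^{1/4})(1-x)|y_0|^2+(c-C\varepsilon-C\theta^{1/4})\sqrt x\,|\xi|^2.$$
This is nonnegative if we first choose $\varepsilon$ and then $\theta_1$ small enough.
\end{proof}

\subsection{The singular values}

\begin{proof}[Proof of Theorem~\ref{minor}]
Fix $\varepsilon$ and $\theta_1$ as in Lemma~\ref{expand}. The function $u$ is positive on an interval, and trigonometric polynomials are dense in $L^2$. So there is a finitely supported $\varphi$ with $Q_{\theta_1/2}(\varphi)>1$. Translations preserve $Q_\theta$, so we may assume that $\varphi$ is supported in $\{2,\dots,k_0-1\}$ for some $k_0$. By continuity, $Q_\theta(\varphi)\ge1$ for all $\theta$ in a closed interval $I\subset(0,\theta_1)$ of positive length.

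For $k=2^lk_0$ we define permutations $\sigma_k$ recursively. Let $\sigma_{k_0}$ be the identity, and put
$$\sigma_{2k}(i)=2\sigma_k(i)-1,\qquad\sigma_{2k}(k+i)=2\sigma_k(i)\qquad(i\in[k]).$$
For $j\in[k]$, the associated functions satisfy
$$r_{2k}(h,j)=r_k(\lceil h/2\rceil,j),\qquad r_{2k}(h,k+j)=\lceil h/2\rceil+r_k(\lfloor h/2\rfloor,j).$$
Let $\theta\in I$, $z=e^{-2i\theta}$, and let $M_k$ be the $(k+1)\times k$ matrix $(z^{r_k(h,j)})$. Suppose that $M_kf$ and $M_kf'$ vanish at $h=0$ and $h=k$. After extending all sequences by zero, the recursion gives
\begin{equation}\label{rec}
M_{2k}(f,f')=(M_kf)*(M_kf')
\end{equation}
on all of $\ZZ$, and this sequence vanishes at $h=0$ and $h=2k$.

To start the recursion, note that $r_{k_0}(h,j)=\min(h,j)$. Thus $F=M_{k_0}f$ is determined by
$$F(0)=\sum_{j\ge1}f_j,\qquad F(h)-F(h-1)=(z-1)z^{h-1}\sum_{j\ge h}f_j.$$
Since $\varphi(0)=\varphi(1)=0$, we can solve $M_{k_0}g=\varphi$, with $\|g\|$ bounded uniformly for $\theta\in I$. Let $f=(a_1g,\dots,a_{2^l}g)\in\CC^k$ with $a_i\in\CC$. By \eqref{rec} and Lemma~\ref{expand},
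$$2\pi\|M_kf\|^2\ge Q_\theta(M_kf)\ge2^{l/2}\sum_i|a_i|^2\ge c\,k^{1/2}\|f\|^2.$$
These vectors $f$ form a space of dimension $k/k_0$.

The matrix $V:=V_{\sigma_k}$ sends the vector $(z^yf_j)_{y,j}$ to $(z^a(M_kf)(h))_{a,h}$. The squared norms of these two vectors are $2k\|f\|^2$ and $k\|M_kf\|^2$. For distinct $k$-th roots of unity $z$, such vectors are orthogonal, and so are their images. For large $k$, at least $ck$ of these roots come from $\theta\in I$. By the min-max principle, $V$ has $\rho\ge ck^2$ singular values of size at least $ck^{1/4}\ge k^{1/5}$.

By the Cauchy--Binet formula, the sum of the squares of the $\rho\times\rho$ minors of $V$ is at least $k^{2\rho/5}$. There are at most $2^{4k^2}$ minors. So one of them has absolute value at least $k^{\rho/5}2^{-2k^2}$, which proves the theorem.
\end{proof}

\subsection{The subdivided grid}

\begin{Proposition}\label{square}
There is $c>0$ such that $\ML(Y_m)\ge m^{cm^2}$ for all sufficiently large $m$.
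\end{Proposition}

\begin{proof}
Take $k$ and $\sigma$ from Theorem~\ref{minor}. Let $V'$ be a square submatrix of $V_\sigma$ with $|\det V'|\ge k^{ck^2}$, and denote its sets of rows and columns by $\mathcal R$ and $\mathcal C$. Let $x_{y,j}$ be a variable for $(y,j)\in\mathcal C$, and put $x_{y,j}=1$ otherwise. Let $n=2k$, let $T$ be the $n\times n$ matrix with ones on the subdiagonal and zeros elsewhere, and set
$$Z:=X_k(\Id+t^{\sigma(k)}T)\cdots X_1(\Id+t^{\sigma(1)}T),\qquad X_j:=\diag(x_{1,j},\dots,x_{n,j}).$$
The entry $Z_{a+h,a}$ is a sum over the $h$-element sets $J\subset[k]$ of steps at which $T$ is used. The exponent of $t$ is $\sum_{j\in J}\sigma(j)$, and it is minimal only for $J=\sigma^{-1}([h])$. Therefore
$$t^{-h(h+1)/2}Z_{a+h,a}=\prod_{j=1}^kx_{a+r(h,j),j}+O(t).$$
We set these polynomials equal to $1$ for all $(a,h)\in\mathcal R$. At $t=0$ this is a binomial system with exponent matrix $V'$. It has $|\det V'|$ solutions in the torus, all with invertible Jacobian. They persist for a small $t\ne0$, which we now fix.

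Let $\Lambda$ be the $n\times n$ matrix with new variables $\lambda_{a,h}$ in the positions $(a,a+h)$, $(a,h)\in\mathcal R$, and zeros elsewhere. Consider
\begin{equation}\label{lagr}
\tr(\Lambda Z)-\sum_{\mathcal R}t^{h(h+1)/2}\lambda_{a,h}=\sum_{\mathcal R}\lambda_{a,h}\bigl(Z_{a+h,a}-t^{h(h+1)/2}\bigr).
\end{equation}
Each of our solutions $x$, together with $\lambda=0$, is a critical point of this function. It is nondegenerate: the diagonal blocks of the Hessian vanish, and the off-diagonal blocks are the Jacobian and its transpose.

It remains to write $\tr(\Lambda Z)$ as the trace of a circuit. We use the following array of crossings; compare \cite{CW}, where a generic determinant is placed in a grid of linear side length. Start with a list $(u_1,\dots,u_n,v_1,\dots,v_n)$. At time $n-i+j$, replace the pair $(u_i,v_j)$, which then occupies the positions $i+j-1$ and $i+j$, by $(v_j+\Lambda_{ji}u_i,\,u_i)$. Simultaneous replacements involve disjoint pairs, and after $2n-1$ steps the list is $(v+\Lambda u,\,u)$. Each step is a product of four bidiagonal matrices, because
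$$\begin{pmatrix}\lambda&1\\1&0\end{pmatrix}=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}-1&0\\1&1\end{pmatrix}\begin{pmatrix}1&-1\\0&1\end{pmatrix}.$$
Hence
$$\tr(\Lambda Z)=\tr\left(\begin{pmatrix}\Lambda&\Id\\\Id&0\end{pmatrix}\begin{pmatrix}Z&0\\0&0\end{pmatrix}\right)$$
is the trace of a circuit of width $4k$ and depth at most $18k$. Theorem~\ref{circuit}, applied to \eqref{lagr}, gives $\ML(Y_{52k})\ge k^{ck^2}$. For large $m$, choose an admissible $k$ with $m/104<k\le m/52$ and use Proposition~\ref{mono}(a).
\end{proof}

\section{Fill-in}\label{sec:fill}

\textbf{Setting:} Let $G$ be a graph on $n$ vertices. For a set of vertices $U$, we write $N(U)$ for the set of its neighbors outside $U$. For $j\ge0$, let $\tau_j(G)$ be the largest number of disjoint connected vertex sets, each inducing a subgraph of treewidth at least $2^j$. We will compare both $\fil(G)$ and $\log\ML(G)$ with these numbers.

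\subsection{The upper bound}

We write the likelihood equations on a chordal completion, as in \cite{Metya}, and use the Cholesky factorization to keep their degrees bounded.

\begin{Proposition}\label{upper}
Let $f=\fil(G)$. Then $\ML(G)\le3^{n+|E(G)|+2f}$. If $G$ has maximum degree at most $\Delta$, then also $\ML(G)\le3^{((\Delta+1)^2+2)f}$.
\end{Proposition}

\begin{proof}
Add $f$ edges to obtain a chordal graph, and fix a perfect elimination ordering. Let $C_v$ be the clique formed by $v$ and its later neighbors. For generic $S$, every critical point $K$ has nonzero leading principal minors. So it has a unique factorization $K=\sum_vd_va_va_v^T$, in which $a_v$ is supported on $C_v$ and has $v$-th entry $1$. Its inverse $\Sigma$ agrees with $S$ on the diagonal and on $E(G)$, and
\begin{equation}\label{chol}
d_v\,\Sigma_{C_v,C_v}\,a_v=e_v\ \text{ for all }v,\qquad\Bigl(\sum_vd_va_va_v^T\Bigr)_{ij}=0\ \text{ for all added edges }ij.
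\end{equation}
We view \eqref{chol} as a system in the $d_v$, the free entries of the $a_v$, and the entries of $\Sigma$ on the added edges. It is a square system of degree at most three in $n+|E(G)|+2f$ unknowns.

Conversely, a solution defines an invertible matrix $K\in L_G\otimes\CC$. By descending induction on $v$, the first group of equations determines all blocks $\Sigma_{C_v,C_v}$ from the $d_v$ and $a_v$. Hence these blocks agree with those of $K^{-1}$, and $K$ is critical. So \eqref{chol} has exactly $\ML(G)$ solutions, and B\'ezout's theorem gives the first bound.

If $C_v$ contains no added edge, then $d_v$ and $a_v$ are determined by $S$, and we remove them with their equations. Every other $v$ is either the earlier end of an added edge, or a common neighbor in $G$ of both ends of one. There are at most $(\Delta+1)f$ such vertices, and the sum of $|C_v|$ over them is at most $(\Delta+1)^2f+f$. This gives the second bound.
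\end{proof}

\subsection{Disjoint subgraphs of large treewidth}

The next lemma is a form of George's nested dissection \cite{George}, with separators that balance a packing number as in \cite{FST}.

\begin{Lemma}\label{dissection}
If $G$ has maximum degree at most $\Delta$, then $\fil(G)\le C\bigl(n+\sum_{j\ge0}4^j\tau_j(G)\bigr)$, where $C$ depends only on $\Delta$.
\end{Lemma}

\begin{proof}
We build a rooted forest of connected vertex sets $U$, whose roots are the components of $G$. For each $U$ we choose a nonempty subset $B_U$, and the children of $U$ are the components of $G[U\setminus B_U]$. Let $\beta_U$ be the number of edges leaving $U$, and write $\tau_j(U)$ for $\tau_j(G[U])$.

If $|U|=1$, put $B_U=U$. Otherwise, say that $U$ has type $j$ if $2^j\le\tw(G[U])<2^{j+1}$, and take an optimal tree decomposition of $G[U]$. The connected sets $U'\subset U$ with $\tau_j(U')>\tau_j(U)/2$ pairwise intersect. By the Helly property of subtrees, one bag meets all of them. Likewise, one bag meets all connected subsets that send more than $\beta_U/2$ edges out of $U$. Let $B_U$ be the union of these two bags. Then $b_U:=|B_U|\le2^{j+2}$.

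For a child $U'$ of $U$ we have $N(U')\subset B_U\cup N(U)$. Thus the sets $B_U\cup N(U)$ form a tree decomposition of $G$, and turning them into cliques gives a chordal graph. Counting each edge at the highest bag that contains it, we get
$$\fil(G)\le\sum_Ub_U(b_U+\beta_U)\le\sum_U(2b_U^2+\beta_U^2).$$
Each child satisfies $\beta_{U'}\le\beta_U/2+\Delta b_U$, and the sum of $\beta_{U'}$ over all children is at most $\beta_U+\Delta b_U$. Therefore
$$\sum_{U'}\beta_{U'}^2\le(\beta_U/2+\Delta b_U)(\beta_U+\Delta b_U)\le\tfrac34\beta_U^2+\tfrac{13}4\Delta^2b_U^2.$$
Since $\beta_U=0$ at the roots, summation gives $\sum\beta_U^2\le13\Delta^2\sum b_U^2$.

The function $\tau_j$ drops by at least a half from a set of type $j$ to each of its children. So the sets of type $j$ with $2^i\le\tau_j(U)<2^{i+1}$ are disjoint, and there are at most $2^{-i}\tau_j(G)$ of them. Hence there are at most $2\tau_j(G)$ sets of type $j$, and $\sum b_U^2\le n+32\sum_j4^j\tau_j(G)$.
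\end{proof}

To control the term $n$ we need a standard fact, which we prove for completeness.

\begin{Lemma}\label{nohole}
If a vertex $v$ lies on no hole, then $\fil(G)\le\fil(G-v)$.
\end{Lemma}

\begin{proof}
Let $U$ be a component of $G-v-N(v)$. Then $N(U)\subset N(v)$ is a clique. Otherwise, a shortest path through $U$ between two nonadjacent vertices of $N(U)$ would form a hole with $v$. Take a minimum chordal completion $G'$ of $G-v$, and glue the graphs $G'[U\cup N(U)]$ to the cone over $G'[N(v)]$ along these cliques. The result is a chordal completion of $G$ with at most $\fil(G-v)$ added edges.
\end{proof}

\begin{Lemma}\label{packing}
For every apex graph $X$ there are $j_0\ge1$ and $c>0$ such that $\log\ML(G)\ge c\,j\,4^j\tau_j(G)$ for all $j\ge j_0$ and all $G$ with no minor $X$.
\end{Lemma}

\begin{proof}
We use a theorem of Fomin, Golovach and Thilikos \cite{FGT}. There is a constant $c_X$ such that every connected graph with no minor $X$ and with treewidth at least $c_Xk$ can be contracted to the following graph: take $\Gamma_{k,k}$, add parallel diagonals in all squares, and join one corner of degree two to all boundary vertices.

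If $k\ge4m-1$, this graph has $Y_m$ as an induced minor. Indeed, away from the boundary it contains an induced triangulated grid on $\{0,\dots,4m-4\}^2$. Keep the vertices with at least one coordinate divisible by $4$. Then contract each vertex with both coordinates divisible by $4$ together with its remaining neighbors. All remaining diagonals lie inside the contracted sets, and the result is $Y_m$.

Now take $\tau_j(G)$ disjoint connected sets of treewidth at least $2^j$. Their adjacency graph is a minor of $G$, so it has bounded average degree by Mader's theorem \cite{Mader}. Hence at least $c\tau_j(G)$ of the sets are pairwise nonadjacent. For large $j$, it follows that $G$ has an induced minor consisting of that many disjoint copies of $Y_m$, with $m\ge c2^j$. We conclude by Propositions~\ref{mono}(a) and~\ref{square}.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{grid}]
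By the separator theorem \cite{LT}, a planar graph of treewidth at least $2^j$ has at least $c4^j$ vertices. So $4^j\tau_j(\Gamma_{a,b})\le Cab$. Moreover, $\tau_j(\Gamma_{a,b})=0$ when $2^j>a$. Lemma~\ref{dissection} gives $\fil(\Gamma_{a,b})\le Cab\log a$, and the upper bound follows from Proposition~\ref{upper}.

The grid contains $\lfloor(b+1)/(a+1)\rfloor\ge b/(3a)$ pairwise nonadjacent induced copies of $\Gamma_{a,a}$, and each of them contains $Y_{\lceil a/2\rceil}$ as an induced subgraph. For $a$ larger than an absolute constant, Proposition~\ref{square} gives the lower bound. For the remaining values of $a$ we use Proposition~\ref{mono}(b). Every vertex lies on a hole, so $\ML(\Gamma_{a,b})\ge2^{ab/10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
The upper bound is Proposition~\ref{upper}. For the lower bound, let $G_0$ be the subgraph induced by the $h(G)$ vertices that lie on holes. Deleting the other vertices one at a time and applying Lemmas~\ref{nohole} and~\ref{dissection}, we get
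$$\fil(G)\le\fil(G_0)\le C\Bigl(h(G)+\sum_{j\ge0}4^j\tau_j(G_0)\Bigr).$$
The terms with $j<j_0$ contribute at most $Ch(G)$, and $h(G)\le C\log\ML(G)$ by Proposition~\ref{mono}(b). For $j\ge j_0$, the $j$-th term is at most $Cj^{-1}\log\ML(G)$ by Lemma~\ref{packing}, and it vanishes when $2^j>\tw(G)$. Summing the harmonic series, we obtain $\fil(G)\le C\log\ML(G)\cdot\log\log(\tw(G)+3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
For generic $S$, the critical points are isolated solutions of the $n+|E(G)|$ equations $\operatorname{adj}(K)_{ij}=S_{ij}\det K$, which have degree $n$. Hence $\ML(G)\le n^{n+|E(G)|}$. This is $n^{O(n)}$ for lattices of fixed dimension and, by \cite{Mader}, in every proper minor-closed class.

(a) With either boundary condition, the lattice contains $\lfloor k/2\rfloor^{d-2}$ pairwise nonadjacent induced copies of $\Gamma_{k-1,k-1}$. The lower bound follows from Theorem~\ref{grid}.

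(b) A class containing all planar graphs contains $\Gamma_{k,k}$, with $k=\lfloor\sqrt n\rfloor$, together with $n-k^2$ isolated vertices. So Theorem~\ref{grid} applies. If the class misses a planar graph, its treewidth is bounded by some $w$, by the theorem of Robertson and Seymour \cite{RS}. Its graphs then have chordal completions with at most $wn$ edges, and Proposition~\ref{upper} gives $\ML(G)\le3^{(2w+1)n}$.
\end{proof}

\end{document}
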